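\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ee}{\mathbf e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Avoidance via the Heat Equation]{The Avoidance Principle for Noncompact
Weak Set Flows via the Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of White's theorem that two weak set flows, neither of which need be
compact, never meet if they start a positive distance apart.
The proof compares the distance functions of the two flows with one solution of the linear heat
equation. It gives White's monotonicity of the distance in every complete Riemannian manifold with
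Ricci curvature bounded below, with no hypothesis on the injectivity radius, the sectional
curvatures, or the derivatives of curvature.
\end{abstract}

\maketitle

\section{Introduction}

Two disjoint closed hypersurfaces moving smoothly by mean curvature cannot collide, because a
first point of contact would violate the maximum principle. Ilmanen \cite{Ilm93,Ilm94} showed
that in Euclidean space the same holds for weak set flows, provided one of the two is compact.
Weak set flows include level set flows and the supports of codimension-one integral Brakke flows.
Hershkovits and White \cite{HW} carried Ilmanen's theorem over to Riemannian manifolds.

When both flows are noncompact, they can approach each other at infinity, and one has to assume
that their initial distance is positive. Under that assumption, White \cite{Whi24} proved
avoidance, together with a monotonicity property of the distance. His ambient manifold is complete,
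has positive injectivity radius, and has bounds on the curvature tensor and on each of its covariant
derivatives. We give a simpler proof of his theorem. Of those hypotheses, it uses only
completeness and the resulting lower bound on Ricci curvature.

\begin{theorem}[Avoidance Theorem]\label{main}
Let $N$ be a complete, connected Riemannian manifold with $\Ric\ge\Lambda$ for some
$\Lambda\in\RR$. For any two weak set flows $t\in[0,\infty)\mapsto X(t),\,Y(t)$ in $N$, the function
\[
   t\mapsto e^{-\Lambda t}\,d(X(t),Y(t))
\]
is nondecreasing.
\end{theorem}

Completeness alone does not give avoidance. In \cite[\S3]{HW} there is a flow in a complete
manifold that is empty at time $0$ and nonempty shortly afterwards, so that its distance from
itself drops from $\infty$ to $0$.

The proofs in \cite{Ilm93}, \cite{HW}, and \cite{Whi24} share a strategy, which is also used for
Ilmanen's localized avoidance principle \cite[Appendix~C]{CCMS}. One constructs a $C^{1,1}$ or $C^1$
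hypersurface midway between $X(0)$ and $Y(0)$, lets it move by mean curvature, and uses it as a
barrier for both flows. In \cite{Whi24}, this takes an interpolation theorem with uniform estimates,
a separating Brakke flow produced by elliptic regularization, the local regularity theorem, and
several compactness arguments.

We put a function between the two flows instead of a hypersurface, and we evolve it by the heat
equation. Suppose for the moment that $\Lambda=0$, and let $D=d(X(0),Y(0))$. Away from the flows,
$d(\cdot,X(t))$ and $d(\cdot,Y(t))$ are supersolutions of the heat equation. Let $h$ be a solution
with initial values $\min\{d(\cdot,X(0)),D\}$. If $o$ is equidistant from $X(0)$ and $Y(0)$, then
neither flow comes near $o$ for a definite time, and the maximum principle in a compact
neighborhood of $o$ gives
\begin{align*}
  d(o,X(t)) &\ge h(o,t)-O(t^2),\\
  d(o,Y(t)) &\ge D-h(o,t)-O(t^2).
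\end{align*}
When we add these inequalities, $h$ cancels, so no estimates on its derivatives are needed. The
error terms come from Laplacian comparison and are uniform in $o$. Hence
$d(X(t),Y(t))\ge D-O(t^2)$, and the quadratic error disappears when time is subdivided.

The ingredients have precedents. The supersolution property of the distance to a level set flow in
Euclidean space is due to Evans, Soner, and Souganidis \cite{ESS}; see also \cite{Son}.
Our Riemannian version is related to \cite[Lemma~10]{HW}, and we prove it by the second variation
argument of Frankel \cite{Fra}. Adding two distance functions is a known way to prove Frankel's
theorem on minimal hypersurfaces \cite{PW}. Restarting the heat equation at short intervals
is the idea of the Merriman--Bence--Osher scheme; see \cite{Eva}. Recently, differential
inequalities for distance functions have been used to study avoidance by Colding and Minicozzi
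\cite{CM}, for smooth flows in Euclidean space, and by Bao and Haslhofer \cite{BH}, for free
boundary flows, one of which is smooth and compact. In Euclidean space, noncompact level set flows
can also be handled by the comparison theory for viscosity solutions \cite{GGIS}, which we do not use.

Section~\ref{conventions} recalls the definition of weak set flow and lists the textbook facts that
we assume. Section~\ref{preliminaries} contains three known, elementary lemmas, with proofs.
The Avoidance Theorem is proved in Section~\ref{avoidance}, using the supersolution property,
which is proved in Section~\ref{distance}. No result about mean curvature flow is assumed.

\section{Conventions}\label{conventions}

From now on, $N$ is a smooth, complete, connected Riemannian $(m+1)$-manifold without boundary,
and $\Ric\ge\Lambda$. For $P,P'\subset N$, we write $d(P,P')$ for the infimum of the geodesic
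distances between points of $P$ and points of $P'$. It is $\infty$ if either set is empty.
The operators $\nabla$, $\nabla^2$, and $\Delta$ act in the space variable.

As in \cite{Whi24}, we use the definition of weak set flow from \cite[Definitions~1 and~2]{HW}.

\begin{definition}\label{def}
A {\bf compact barrier} is a family $t\in[a,b]\mapsto K(t)=\{f(\cdot,t)\le0\}$, where $a<b$,
$f$ is smooth on $N\times[a,b]$, $\nabla f\ne0$ on $\partial K(t)$, and $\cup_tK(t)$ is compact.
A closed set $Z\subset N\times[0,\infty)$, with time slices $Z(t)$, is a {\bf weak set flow} if it
has the following property. Whenever a compact barrier with $a\ge0$ satisfies
$K(t)\cap Z(t)=\emptyset$ for $a\le t<b$, each $q\in K(b)\cap Z(b)$ lies in $\partial K(b)$, and
\begin{equation}\label{test}
  \partial_tf\le\Delta f-\nabla^2f(\nu,\nu)\quad\text{at $(q,b)$, where $\nu=\nabla f/|\nabla f|$.}
\end{equation}
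\end{definition}

Inequality \eqref{test} says that the outward velocity of $\partial K$ is at least the outward
component of its mean curvature vector. If $Z$ is a weak set flow, then so is $t\mapsto Z(s+t)$
for each $s\ge0$. Since $Z$ is closed and closed balls in $N$ are compact, the function
$(p,t)\mapsto d(p,Z(t))\in[0,\infty]$ is lower semicontinuous.

Besides basic Riemannian geometry, such as the variation formulas for length, we use two facts.
\begin{enumerate}[\upshape (A)]
\item {\it Laplacian comparison} \cite[Chapter~7]{Pet}. Fix $\kappa>0$ with $\Ric\ge-m\kappa^2$.
If $\rho$ is the distance from a point, then away from that point and its cut locus, $\rho$ is
smooth, $|\nabla\rho|=1$, and
\[
  \Delta\rho\le m\kappa\coth(\kappa\rho)\le m(\rho^{-1}+\kappa).
\]
\item {\it Solvability of the heat equation} \cite[Chapter~7]{Gri}. Every continuous function
$h_0:N\to[0,D]$ is the initial value of a continuous function $h:N\times[0,\infty)\to[0,D]$ that is
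smooth and satisfies $\partial_th=\Delta h$ for $t>0$. (One integrates $h_0$ against the heat kernel.)
\end{enumerate}

\section{Preliminaries}\label{preliminaries}

The first lemma says that \eqref{test} is a local condition; compare \cite[Theorem~8]{HW}.

\begin{lemma}\label{test-lemma}
Let $Z$ be a weak set flow, and let $(q,b)\in Z$ with $b>0$. Suppose that $f$ is smooth near $(q,b)$,
that $f(q,b)=0$ and $\nabla f(q,b)\ne0$, and that $f(x,t)\ge0$ for all $(x,t)\in Z$ near $(q,b)$
with $t<b$. Then \eqref{test} holds.
\end{lemma}

\begin{proof}
On a small closed ball $B$ about $q$, let
\[
   F(x,t)=f(x,t)+c\,d(x,q)^4+(b-t)^2,
\]
where $c$ is a large regular value of $-f(\cdot,b)/d(\cdot,q)^4$ on $B\setminus\{q\}$. Such a $c$
exists by Sard's theorem. At time $b$, we have $F>0$ on $\partial B$, and $\nabla F\ne0$ wherever
$F=0$. By compactness, this remains true on a short time interval $[a,b]$. Thus
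$K(t)=\{x\in B:F(x,t)\le0\}$ is a compact barrier. (Use a cutoff function near $\partial B$ to extend
$F$ by a positive constant.) It is disjoint from $Z(t)$ for $t<b$, and $q\in K(b)$. So \eqref{test}
holds for $F$. The derivatives occurring in \eqref{test} are the same for $F$ and for $f$.
\end{proof}

For $r>0$, we let
\[
   C=C(r)=6+4m+2m\kappa r.
\]
The next lemma is Calabi's device \cite{Cal} for dealing with the cut locus. In Euclidean space,
one can take $\sigma(x)=|x-o|^2$.

\begin{lemma}\label{calabi}
If $d(o,q)\le r$, then there is a smooth function $\sigma$ on a neighborhood of $q$ such that
$\sigma\ge d(o,\cdot)^2$, $|\nabla\sigma|^2=4\sigma$, and
\[
   \sigma(q)=d(o,q)^2,\qquad \Delta\sigma(q)\le C-4.
\]
\end{lemma}

\begin{proof}
If $q=o$, let $\sigma=d(o,\cdot)^2$, so that $\Delta\sigma(q)=2m+2$. Otherwise, let $L=d(o,q)$, and let
$o'$ be the midpoint of a shortest geodesic from $q$ to $o$. That geodesic minimizes beyond $o'$,
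so $q$ and $o'$ are not in each other's cut loci. Let $\sigma=(L/2+d(o',\cdot))^2$. Then
$\sigma\ge d(o,\cdot)^2$ by the triangle inequality, $|\nabla\sigma|^2=4\sigma$, and (A) gives
\[
   \Delta\sigma(q)\le2+2Lm(2/L+\kappa)\le C-4. \qedhere
\]
\end{proof}

Given $o\in N$, $r>0$, and $0<T<r^2/C$, we let
\begin{equation}\label{Q}
\begin{aligned}
  \theta(x,t)&=d(o,x)^2+Ct,\\
  Q&=\{(x,t)\in N\times[0,T]:\theta(x,t)\le r^2\}.
\end{aligned}
\end{equation}
The set $Q$ is compact and contains $(o,T)$. The following is the usual shrinking ball estimate;
compare \cite[Theorems~3 and~5]{HW}.

\begin{lemma}[Shrinking Ball Lemma]\label{ball}
Let $Z$ be a weak set flow, and let $0<T<r^2/C$. If $d(o,Z(0))>r$, then $Z$ is disjoint from $Q$.
In particular, every point of $Z(T)$ is at distance at most $r$ from $Z(0)$.
\end{lemma}

\begin{proof}
Otherwise, choose $(q,b)\in Z\cap Q$ with $b$ as small as possible. Then $b>0$.
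If $\theta(q,b)<r^2$, then $Q$ contains $B\times[a,b]$ for some small closed ball $B$ about $q$ and
some $a<b$. The barrier $K(t)\equiv B$ then violates Definition~\ref{def}, since $q\notin\partial B$.

Thus $\theta(q,b)=r^2$. Let $\sigma$ be as in Lemma~\ref{calabi}. Since $\sigma(q)=r^2-Cb>0$, we have
$\nabla\sigma(q)\ne0$, so Lemma~\ref{test-lemma} applies to $f=\sigma+Ct-r^2\ge\theta-r^2$.
Differentiating $|\nabla\sigma|^2=4\sigma$ shows that $\nabla^2\sigma(\nu,\nu)=2$. Hence \eqref{test}
gives $C\le\Delta\sigma(q)-2\le C-6$, a contradiction.
\end{proof}

\section{The Avoidance Theorem}\label{avoidance}

We will use the following theorem, which is proved in \S\ref{distance}.

\begin{theorem}[Supersolution Theorem]\label{super}
Let $Z$ be a weak set flow, and let
\[
   u(x,t)=e^{-\Lambda t}d(x,Z(t)).
\]
Suppose that $b>0$ and $0<u(p,b)<\infty$. Suppose that $\phi$ is smooth near $(p,b)$, that
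$\phi(p,b)=u(p,b)$, and that $\phi\le u$ at all nearby points with $t\le b$. Then
\[
   (\partial_t-\Delta)\phi\ge0\quad\text{at $(p,b)$}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
In the two claims below, $r$ and $D$ are positive real numbers, $C=C(r)$, and $0<T<r^2/C$.

\begin{claim}\label{claim-one}
Let $Z$ be a weak set flow. Let $h$ be a continuous function on $N\times[0,\infty)$ that is a smooth
solution of the heat equation for $t>0$. If $h\le D$, $h(\cdot,0)\le d(\cdot,Z(0))$, and
$d(o,Z(0))>r$, then
\[
   e^{-\Lambda T}d(o,Z(T))\ge h(o,T)-Dr^{-4}C^2T^2.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim-one}]
Let $u$ be as in Theorem~\ref{super}, and let $\theta$ and $Q$ be as in \eqref{Q}. Since
$\theta(o,T)=CT$, it is enough to show that
\[
    w=u-h+Dr^{-4}\theta^2
\]
is nonnegative on $Q$. Suppose it is not. Being lower semicontinuous, $w$ then attains a negative
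minimum $\mu$ at some $(p,b)\in Q$. The hypotheses on $h$ imply that $w\ge0$ where $t=0$ and where
$\theta=r^2$. Thus $b>0$ and $\theta(p,b)<r^2$, so $Q$ contains all points near $(p,b)$ with $t\le b$.
Also, $u(p,b)$ is finite, and it is positive by Lemma~\ref{ball}.

Let $\sigma$ be given by Lemma~\ref{calabi} with $q=p$. Since $\sigma+Ct\ge\theta\ge0$, and
$\sigma+Ct=\theta$ at $(p,b)$, the function
\[
   \phi=h-Dr^{-4}(\sigma+Ct)^2+\mu
\]
satisfies the hypotheses of Theorem~\ref{super}. But at $(p,b)$,
\begin{align*}
  (\partial_t-\Delta)(\sigma+Ct)^2
  &=2(\sigma+Cb)(C-\Delta\sigma)-2|\nabla\sigma|^2\\
  &\ge8(\sigma+Cb)-8\sigma>0.
\end{align*}
Hence $(\partial_t-\Delta)\phi<0$ at $(p,b)$, contrary to Theorem~\ref{super}.
\end{proof}

\begin{claim}\label{claim-two}
If $X$ and $Y$ are weak set flows and $d(X(0),Y(0))\ge D>2r$, then
\[
   e^{-\Lambda T}d(X(T),Y(T))\ge(1-2r^{-4}C^2T^2)\,D.
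\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim-two}]
We may assume that $X(T)$ and $Y(T)$ are nonempty. Let $x\in X(T)$ and $y\in Y(T)$.
By Lemma~\ref{ball}, $d(x,X(0))\le r$, and therefore $d(x,Y(0))\ge D-r>r$. In the same way, $y$ is
closer to $Y(0)$ than to $X(0)$. So a shortest geodesic from $x$ to $y$ contains a point $o$ with
\[
    d(o,X(0))=d(o,Y(0))\ge D/2>r.
\]
Let $h:N\times[0,\infty)\to[0,D]$ be given by (B), with
\[
    h_0=\min\{d(\cdot,X(0)),\,D\}.
\]
Then $h_0\le d(\cdot,X(0))$, and $D-h_0\le d(\cdot,Y(0))$ by the triangle inequality. Thus
Claim~\ref{claim-one} applies to $X$ and $h$, and also to $Y$ and $D-h$. Adding the two conclusions gives
\begin{align*}
  e^{-\Lambda T}d(x,y)
  &=e^{-\Lambda T}\bigl(d(o,x)+d(o,y)\bigr)\\
  &\ge e^{-\Lambda T}d(o,X(T))+e^{-\Lambda T}d(o,Y(T))\\
  &\ge h(o,T)+\bigl(D-h(o,T)\bigr)-2Dr^{-4}C^2T^2.
\end{align*}
Now take the infimum over $x$ and $y$.
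\end{proof}

To finish the proof, it suffices (by translation in time) to show that
\begin{equation}\label{goal}
   e^{-\Lambda s}d(X(s),Y(s))\ge D
\end{equation}
whenever $s>0$ and $0<D<d(X(0),Y(0))$. Choose $r>0$ so that $e^{\Lambda t}D>4r$ for all $t\in[0,s]$.
For a positive integer $k$, let
\[
   T=s/k,\qquad c_k=1-2r^{-4}C^2s^2/k^2.
\]
Then $(c_k)^k\to1$ as $k\to\infty$. Take $k$ so large that $T<r^2/C$, $c_k>0$, and $(c_k)^k\ge1/2$.
The numbers
\[
   D_j=e^{\Lambda jT}(c_k)^jD\qquad(0\le j\le k)
\]
are all greater than $2r$. If $j<k$ and $d(X(jT),Y(jT))\ge D_j$, then Claim~\ref{claim-two}, applied
to the flows from time $jT$ on, with $D_j$ in place of $D$, gives the same inequality for $j+1$.
By induction,
\[
   d(X(s),Y(s))\ge D_k=e^{\Lambda s}(c_k)^kD.
\]
Letting $k\to\infty$ gives \eqref{goal}.
\end{proof}

\section{The Distance Function as a Supersolution}\label{distance}

It remains to prove Theorem~\ref{super}. We transfer the test function from $p$ to a nearest
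point of $Z(b)$, where Lemma~\ref{test-lemma} applies. In Euclidean space the transfer is a
translation, and the function $\ell$ below is constant.

\begin{proof}[Proof of Theorem~\ref{super}]
Let $L=d(p,Z(b))$ and $\psi=e^{\Lambda t}\phi$. Thus
\begin{equation}\label{touch}
   \psi(x,t)\le d(x,Z(t))
\end{equation}
for $(x,t)$ near $(p,b)$ with $t\le b$, and equality holds at $(p,b)$. We must show that
\begin{equation}\label{psi-goal}
   \partial_t\psi\ge\Delta\psi+\Lambda L\quad\text{at $(p,b)$}.
\end{equation}
Let $q$ be a point of $Z(b)$ nearest to $p$, and let $\gamma:\RR\to N$ be a unit-speed geodesic with
$\gamma(0)=q$ and $\gamma(L)=p$. Let $\ee_0=\gamma',\ee_1,\dots,\ee_m$ be a parallel orthonormal frame
along $\gamma$.

By \eqref{touch}, $\psi(\gamma(s),b)\le s$ for $s$ near $L$, with equality at $s=L$. So at $(p,b)$ we
have $\nabla\psi\cdot\ee_0=1$ and $\nabla^2\psi(\ee_0,\ee_0)\le0$. Moreover $|\nabla\psi(p,b)|\le1$,
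because $\psi(\cdot,b)$ touches a $1$-Lipschitz function from below at $p$. Hence
\begin{equation}\label{radial}
   \nabla\psi=\ee_0\quad\text{and}\quad
   \Delta\psi\le\sum_{i=1}^m\nabla^2\psi(\ee_i,\ee_i)\quad\text{at $(p,b)$}.
\end{equation}

For $z=(z_0,\dots,z_m)$ near $0\in\RR^{m+1}$, let $\ell(z)$ be the length of the curve
\[
   \gamma_z(s)=\exp_{\gamma(s)}\Bigl(\,\sum_{i=0}^mz_i\ee_i(s)\Bigr),\qquad0\le s\le L.
\]
Then $\ell$ is smooth and $\ell(0)=L$. The variation fields $\ee_i$ are parallel, and the endpoints move
along geodesics as $z$ moves along a coordinate axis. The first and second variation formulas
therefore give
\begin{equation}\label{variation}
   \nabla\ell(0)=0,\qquad
   \sum_{i=1}^m\frac{\partial^2\ell}{\partial z_i^2}(0)
   =-\int_0^L\Ric(\gamma',\gamma')\,ds\le-\Lambda L.
\end{equation}

The maps $z\mapsto\gamma_z(0)$ and $z\mapsto\gamma_z(L)$ are normal coordinate systems at $q$ and
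at $p$. In particular, we can define a smooth function $f$ near $(q,b)$ by
\[
   f(\gamma_z(0),t)=\ell(z)-\psi(\gamma_z(L),t).
\]
Then $f(q,b)=0$. If $t<b$ and $\gamma_z(0)\in Z(t)$, then \eqref{touch} gives
\[
   \psi(\gamma_z(L),t)\le d(\gamma_z(L),Z(t))\le\ell(z),
\]
so $f(\gamma_z(0),t)\ge0$. By \eqref{radial} and \eqref{variation}, $\nabla f(q,b)=-\ee_0\ne0$. Thus
Lemma~\ref{test-lemma} applies. At the center of normal coordinates, the Hessian is the matrix of second
partial derivatives, so
\begin{align*}
  -\partial_t\psi(p,b)=\partial_tf(q,b)
  &\le\sum_{i=1}^m\nabla^2f(\ee_i,\ee_i)\big|_{(q,b)}\\
  &=\sum_{i=1}^m\frac{\partial^2\ell}{\partial z_i^2}(0)
     -\sum_{i=1}^m\nabla^2\psi(\ee_i,\ee_i)\big|_{(p,b)}\\
  &\le-\Lambda L-\Delta\psi(p,b)
\end{align*}
by \eqref{variation} and \eqref{radial}. This is \eqref{psi-goal}.
\end{proof}

\end{document}
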